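\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\CL}{{\rm CL}}
\newcommand{\cCL}{\mathcal{CL}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf Pencils and the Chow-Lam Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pratt and Sturmfels identified the degree of the Chow-Lam form with a Schubert
coefficient. We derive their formula from one fact of linear algebra: the
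subspaces contained in the members of a pencil fill out a Schubert variety.
The proof uses neither induction nor general position. It also shows that the
form must be counted with a multiplicity. Without this, the formula fails for
cones and for some positroid varieties.
\end{abstract}

\section{Introduction}

Let $\Gr(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\CC^n$.
A hypersurface in $\Gr(k,n)$ is described by one equation in Pl\"ucker
coordinates. Pratt and Sturmfels \cite{PS} attach one equation to every
subvariety $\cV \subset \Gr(k,n)$ of dimension $k(r-k)-1$, where $k<r\leq n$.
Throughout this note we put $s = k+n-r$, so that $k \leq s \leq n-1$.
The {\em Chow-Lam locus} of $\cV$ is
$$ \cCL_\cV \,\,=\,\, \bigl\{\, P \in \Gr(s,n) \,:\, Q \subseteq P
\hbox{ for some } Q \in \cV \,\bigr\}. $$
When this is a hypersurface, its equation is the {\em Chow-Lam form} $\CL_\cV$.
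When its codimension is larger, $\cV$ is called {\em degenerate} and the form is
the constant $1$. The case $k=1$ gives the Chow form.
The main theorem on these forms is \cite[Theorem 3.5]{PS}. It asserts that the
degree of $\CL_\cV$ is a particular Schubert coefficient $\lambda(\cV)$ of the
class $[\cV]$, and that $\lambda(\cV)=0$ characterizes degeneracy.
The following example shows the idea of our proof. It also shows how the word
``equation'' has to be read.

\begin{example}[Curves of lines] \label{ex:cone}
Take $k=2$, $n=4$ and $r=3$. Here $\cV$ is a curve of lines in $\PP^3$, and
$\lambda(\cV)$ is its Pl\"ucker degree, the number of its lines that meet a
general line $A$. A line meets $A$ exactly when it lies in a plane through $A$.
These planes form a line in $(\PP^3)^\vee$. So $\lambda(\cV)$ counts the points
of $\cCL_\cV$ on that line, where each plane is weighted by the number of
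lines of $\cV$ that it contains.

The weight cannot be dropped. Let $C \subset \PP^3$ be an irreducible plane
curve of degree $d \geq 2$, and let $o$ be a point outside its plane.
Let $\cV$ consist of the lines joining $o$ to $C$. The map
$x \mapsto o \wedge x$ embeds the plane of $C$ linearly in $\Gr(2,4)$, so
$\lambda(\cV) = d$. A plane contains a line of $\cV$ if and only if it passes
through $o$. Hence the reduced equation of $\cCL_\cV$ has degree $1$, not $d$.
A general plane through $o$ contains $d$ lines of $\cV$.
\end{example}

Thus the degree formula is false for the reduced equation. That equation must
be raised to the power $\mu(\cV)$, the number of $Q \in \cV$ contained in a
general $P \in \cCL_\cV$. This exponent does not appear in \cite{PS}. We include
it in the definition of $\CL_\cV$, and we prove both assertions of the theorem
for all $k,r,n$ and all $\cV$. The assertion on degeneracy is unaffected by this
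convention. For irreducible non-degenerate $\cV$, the reduced equation has
degree $\lambda(\cV)/\mu(\cV)$, so the formula holds for it precisely when
$\mu(\cV)=1$.

The argument in \cite{PS} is an induction that slices $\cV$ with smaller
Grassmannians. It passes through an intersection formula for Chow-Lam forms and
a slicing rule for Schubert classes. It builds on work of Lam
\cite[Proposition 3.5]{Lam}, who found the class of a general projection of
$\cV$ into $\Gr(k,r)$ by pairing with dual Schubert varieties. Lam's result
allows other dimensions of $\cV$, and it does account for the degree of the
projection. Its proof rests on a transversality lemma for a family of rational
maps \cite[Lemma 3.3]{Lam}.

Our aim is a proof that needs none of these steps. We keep Lam's pairing, and
our Lemma \ref{lem:pencil} is a counterpart of the case of a line in
\cite[Lemma 2.2]{Lam}. Testing against a pencil is the classical way to find
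the degree of a Chow form \cite[Section 3.2]{GKZ}. The exponent $\mu$ is modeled
on the multiplicity that Osserman and Trager \cite[Definition 5.1]{OT} use for
products of projective spaces. The simplification comes from computing on the
flag variety. There both projections are fiber bundles, so one fixed pencil
serves for all $\cV$, and nothing has to be moved into general position.

Section \ref{sec:two} fixes notation and lists the textbook facts we use.
Section \ref{sec:three} contains the entire proof. In Section \ref{sec:four},
which the proof does not need, we give a criterion for $\mu(\cV)=1$ and a
positroid variety with $\mu(\cV)=2$.

\section{Cycles and Schubert Classes} \label{sec:two}

We use integral cohomology, and we write $\int$ for the degree of a top class.
A morphism $f: X \to Y$ of smooth complex projective varieties induces maps
$f^*$ and $f_*$ with the following three properties \cite[Appendix B]{Ful}.
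\begin{itemize}
\item[(a)] Let $W \subseteq X$ be an irreducible subvariety.
If $\dim f(W) < \dim W$ then $f_*[W]=0$. Otherwise $f_*[W] = d\,[f(W)]$, where
$d$ is the number of points in a general fiber of $W \to f(W)$.
\item[(b)] If $f$ is a Grassmann bundle and $W \subseteq Y$ is an irreducible
subvariety, then $f^{-1}(W)$ is irreducible and $f^*[W] = [f^{-1}(W)]$.
\item[(c)] The projection formula holds:
$\,\int_Y f_*\alpha \cdot \beta = \int_X \alpha \cdot f^*\beta$.
\end{itemize}

Let $E_j \subseteq \CC^n$ be the span of the unit vectors $e_1,\ldots,e_j$.
Each subset $J = \{j_1 < \cdots < j_k\}$ of $\{1,\ldots,n\}$ gives a
{\em Schubert variety} of dimension $\sum_t (j_t-t)$, namely
$$ \cS_J \,\,=\,\, \bigl\{\, Q \in \Gr(k,n) \,:\,
\dim(Q \cap E_{j_t}) \geq t \hbox{ for } t=1,\ldots,k \,\bigr\}. $$
The classes $[\cS_J]$ form a basis of the cohomology. The dual basis under the
intersection pairing consists of the classes $[\cS_{J^c}]$, where
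$J^c = \{n+1-j : j \in J\}$; see \cite[Section 9.4]{Ful}.

The {\em Chow-Lam degree} $\lambda(\cV)$ is defined in \cite{PS} as the
coefficient of $[\cS_I]$ in $[\cV]$, where
$I = \{r-k,\ldots,r\} \setminus \{r-k+1\}$. By duality,
\begin{equation} \label{eq:lambda}
\lambda(\cV) \,=\, \int [\cV] \cdot [\cS_{I^c}],
\qquad \hbox{where} \quad I^c \,=\, \{s-k+1,\ldots,s+1\} \setminus \{s\}.
\end{equation}
For $\cS_{I^c}$, the condition with $t=k-1$ implies those with smaller $t$. Hence
\begin{equation} \label{eq:dual}
\cS_{I^c} \,\,=\,\, \bigl\{\, Q \in \Gr(k,n) \,:\, Q \subseteq E_{s+1}
\hbox{ and } \dim(Q \cap E_{s-1}) \geq k-1 \,\bigr\}.
\end{equation}

Finally, an irreducible hypersurface in $\Gr(s,n)$ is the divisor of a
homogeneous polynomial $F$ in Pl\"ucker coordinates \cite[Section 3.2]{GKZ}.
We call $F$ its {\em reduced equation}. The class of the hypersurface is
$\deg(F) \, h$, where $h$ is the hyperplane class.

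\section{From Pencils to the Degree Formula} \label{sec:three}

Let $\Fl$ be the variety of pairs $(Q,P) \in \Gr(k,n) \times \Gr(s,n)$ with
$Q \subseteq P$. Its projections
$$ \Gr(k,n) \,\xleftarrow{\ \pi_1\ }\, \Fl \,\xrightarrow{\ \pi_2\ }\, \Gr(s,n) $$
are Grassmann bundles, with fibers $\Gr(s-k,n-k)$ and $\Gr(k,s)$ respectively.
Suppose that $\cV$ is irreducible of dimension $k(r-k)-1 = k(n-s)-1$.
Then $\pi_1^{-1}(\cV)$ is irreducible of dimension
$$ k(n-s)-1 \,+\, (s-k)(n-s) \,\,=\,\, \dim \Gr(s,n) - 1, $$
and $\pi_2$ maps it onto $\cCL_\cV$. If $\cCL_\cV$ is a hypersurface then a
general fiber of this map has a finite number $\mu(\cV) \geq 1$ of points.
We then set $\CL_\cV = F^{\mu(\cV)}$, where $F$ is the reduced equation of
$\cCL_\cV$. Otherwise the map lowers dimension, $\cV$ is degenerate, and
$\CL_\cV = 1$. In both cases, (a) and (b) give
\begin{equation} \label{eq:class}
\pi_{2*} \pi_1^* [\cV] \,\,=\,\, \deg(\CL_\cV) \, h .
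\end{equation}
For reducible $\cV$ we multiply the forms of the components of dimension $k(r-k)-1$.

\begin{theorem}[Degree Formula] \label{thm:main}
Every subvariety $\cV \subset \Gr(k,n)$ of dimension $k(r-k)-1$ satisfies
$\,\deg(\CL_\cV) = \lambda(\cV)$. Consequently, $\cCL_\cV$ has codimension one
precisely when $\lambda(\cV) \neq 0$.
\end{theorem}

We shall intersect the class (\ref{eq:class}) with the pencil
$$ \cL \,\,=\,\, \bigl\{\, P \in \Gr(s,n) \,:\,
E_{s-1} \subset P \subset E_{s+1} \,\bigr\}. $$
Its Pl\"ucker vectors are
$e_1 \wedge \cdots \wedge e_{s-1} \wedge (a e_s + b e_{s+1})$.
Thus $\cL$ is a line, and $\int h \cdot [\cL] = 1$.

\begin{lemma}[Pencil Lemma] \label{lem:pencil}
We have $\,\pi_{1*} \pi_2^* [\cL] = [\cS_{I^c}]$.
\end{lemma}

\begin{proof}
A subspace $Q \in \Gr(k,n)$ lies in a member of $\cL$ if and only if
$Q + E_{s-1}$ is contained in $E_{s+1}$ and has dimension at most $s$.
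These are the two conditions in (\ref{eq:dual}). So $\pi_1$ maps
$\pi_2^{-1}(\cL)$ onto $\cS_{I^c}$. A general $Q \in \cS_{I^c}$ is not contained
in $E_{s-1}$, and then $Q + E_{s-1}$ is the only member of $\cL$ that contains
$Q$. Now apply (b), and (a) with $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides are additive over components, so let $\cV$ be irreducible.
We use (\ref{eq:class}), then (c) twice, then Lemma \ref{lem:pencil}, and
finally (\ref{eq:lambda}):
\begin{align*}
\deg(\CL_\cV) \,&=\, \int_{\Gr(s,n)} \pi_{2*}\pi_1^*[\cV] \cdot [\cL]
\,\,=\, \int_{\Fl} \pi_1^*[\cV] \cdot \pi_2^*[\cL] \\
&=\, \int_{\Gr(k,n)} [\cV] \cdot \pi_{1*}\pi_2^*[\cL]
\,\,=\, \int_{\Gr(k,n)} [\cV] \cdot [\cS_{I^c}] \,\,=\,\, \lambda(\cV).
\end{align*}
The second claim follows because $\CL_\cV$ is constant exactly when $\cV$ is degenerate.
\end{proof}

\section{Multiplicities and Positroids} \label{sec:four}

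Let $\cV$ be irreducible and non-degenerate. We ask when $\CL_\cV$ is the reduced
equation. This holds for $r=n$, since then $s=k$ and $\pi_2$ is an isomorphism.

\begin{remark}
The case $r=n$ is the base of the induction on $n-r$ in \cite{PS}. However,
passing from $\cV$ to its slice inside $\Gr(k,L)$, for a general subspace
$L \subset \CC^n$, lowers $n$ and $r$ by the same amount. So slicing does not
reduce the cone in Example \ref{ex:cone} to that base case.
\end{remark}

Another sufficient condition can be read off from the hypersurface itself.
The tangent space of $\Gr(s,n)$ at $P$ is ${\rm Hom}(P,\CC^n/P)$, and the trace
identifies its dual with ${\rm Hom}(\CC^n/P,P)$. At a smooth point $P$ of
$\cCL_\cV$, the conormal line is thus spanned by a nonzero map
$\eta_P : \CC^n/P \to P$. Pratt \cite{Pra} calls the rank of $\eta_P$ for
general $P$ the {\em conormal rank}. She shows that it is at most $k$, and she
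uses conormal vectors of rank $k$ to recover subvarieties of $\Gr(k,n)$ from
hypersurfaces. The next observation applies that idea.

\begin{proposition} \label{prop:one}
If $\,\cCL_\cV$ has conormal rank $k$ then $\mu(\cV) = 1$.
\end{proposition}

\begin{proof}
Let $P \in \cCL_\cV$ be general, and let $Q \in \cV$ be contained in $P$.
The $s$-dimensional subspaces containing $Q$ form a smooth subvariety of
$\cCL_\cV$ through $P$. Its tangent space at $P$ consists of the maps
$\varphi : P \to \CC^n/P$ that vanish on $Q$. Hence
${\rm tr}(\eta_P \circ \varphi) = 0$ for all such $\varphi$.
Take $\varphi(x) = \ell(x)\, u$, where $u \in \CC^n/P$ and $\ell$ is any linear
form on $P$ that vanishes on $Q$. This gives $\ell(\eta_P(u)) = 0$, so the image
of $\eta_P$ lies in $Q$. Both spaces have dimension $k$. Therefore $Q$ is the
image of $\eta_P$, and it is determined by $P$.
\end{proof}

For $k=1$, the number $\lambda(\cV)$ is the usual degree of
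$\cV \subset \PP^{n-1}$. It is positive, so $\cV$ is non-degenerate, and the
conormal rank is one because $\eta_P$ is nonzero with image in a line.
Theorem \ref{thm:main} and Proposition \ref{prop:one} thus recover the classical
fact that the reduced Chow form has the same degree as $\cV$.
For larger $k$, multiplicities occur even among the positroid varieties that
motivated the theory.

\begin{example}[A positroid of multiplicity two]
Let $\mathcal{W} = V(q_{12},q_{34},q_{56},q_{78}) \subset \Gr(2,8)$ be the
$8$-dimensional positroid variety studied in \cite[Section 4]{Lam} and
\cite[Section 5]{PS}. A general $4$-dimensional subspace of $\CC^8$ contains two
points of $\mathcal{W}$. They correspond to the two transversals of four general
lines in $\PP^3$.

Write $\CC^{12} = \CC^8 \oplus \CC^4$. Let $\cV \subset \Gr(3,12)$ consist of
the sums $Q_1 \oplus Q_2$ with $Q_1 \in \mathcal{W}$ and $Q_2 \in \Gr(1,4)$.
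This is a positroid variety of dimension $11$, so $r=7$ and $s=8$.
Represent $P \in \Gr(8,12)$ as the kernel of a matrix $[\,M_1 \,|\, M_2\,]$ with
blocks of sizes $4 \times 8$ and $4 \times 4$. Then $P$ contains
$Q_1 \oplus Q_2$ exactly when $Q_1 \subseteq \ker M_1$ and
$Q_2 \subseteq \ker M_2$. This forces $\det M_2 = 0$. For general $M_1$ and a
general singular $M_2$, there are two choices of $Q_1$ and one choice of $Q_2$.
Hence the reduced equation of $\cCL_\cV$ is the single Pl\"ucker coordinate
$\det M_2$, and $\mu(\cV)=2$. We conclude that $\CL_\cV = (\det M_2)^2$ and
$\lambda(\cV) = 2$.
\end{example}

\end{document}
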